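\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ft}{\mathfrak t}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\db}{\bar\partial}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{\textbf{Finiteness of $\nabla$-Einstein manifolds\\ and string backgrounds with quantized torsion}}
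\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by Yau's finiteness conjecture for Calabi--Yau threefolds, we study compact $\nabla$-Einstein and Bismut--Hermite--Einstein manifolds whose torsion has integral periods. In the simply connected case we show, in every dimension, that integrality forces a canonical parallel vector field to be periodic. In dimension five this attaches an integer, the level, to each $\nabla$-Einstein manifold with non-constant potential. We prove that only finitely many diffeomorphism types occur at each level, and that the second Betti number grows at most polynomially with the level. We also prove a boundedness theorem for the transverse K\"ahler orbifolds in dimensions five, six and seven. As a consequence, simply connected quasi-regular non-K\"ahler Bismut--Hermite--Einstein threefolds of bounded index have finitely many diffeomorphism types.
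\end{abstract}

\noindent{\scriptsize \textbf{2020 Mathematics Subject Classification:} 53C25, 53C29, 53C55, 14J26.\\
\textbf{Keywords:} $\nabla$-Einstein manifolds; Bismut--Hermite--Einstein metrics; flux quantization; boundedness.}

\tableofcontents

\section{Introduction}

A string background is a Riemannian manifold with a metric connection $\nabla$ whose torsion is a closed $3$-form $H$ and whose holonomy is reduced. In Hermitian geometry this notion leads to the \emph{Bismut--Hermite--Einstein} (BHE) manifolds, a non-K\"ahler extension of Calabi--Yau manifolds \cite{GJS}. Their odd-dimensional counterparts, the \emph{$\nabla$-Einstein} manifolds, were introduced by Brienza, Fino, Fowdar and Grantcharov \cite{BFFG}. In the compact case both carry a soliton potential $f$ and a parallel vector field $V=\theta^\sharp-\operatorname{grad}f$, where $\theta$ is the Lee form.

Compact $\nabla$-Einstein $5$-manifolds with $f$ constant are classified in \cite{BFFG}: they are $\nabla$-flat, or mapping tori of K\"ahler Ricci-flat surfaces. When $f$ is non-constant, the transverse geometry is conformal to a K\"ahler surface solving the \emph{Box equation}, a nonlinear equation of sixth order in the K\"ahler potential. A closely related equation governs BHE threefolds \cite{ABLS}. Infinite families of solutions are given in \cite{CGMS,ALL}, and further threefolds have been obtained by gluing \cite{ALLR}.

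It is natural to ask how many such manifolds there are. Yau conjectured that K\"ahler Calabi--Yau threefolds have finitely many diffeomorphism types, and Streets \cite[Remark 1.5]{St} raised the corresponding question for BHE manifolds. He listed the possible topologies when the leaf space is a smooth surface \cite[Theorem 1.2]{St}. His results in the orbifold case do not bound the Betti numbers, and he considers it plausible that infinitely many topologies occur.

In string theory the torsion is subject to a further constraint, the quantization of the flux, which we write as
\[
[H]\in\operatorname{Im}\bigl(H^3(M,\Z)\to H^3(M,\R)\bigr).
\]
When this holds we say that the torsion is \emph{integral}. The purpose of this paper is to show that this condition leads to finiteness.

In Section~3 we prove the following result, which holds in every dimension. Here $c$ is the trace of $d\eta$, a constant on any $\nabla$-Einstein manifold.

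\begin{thm}\label{thm:A}
Let $M$ be compact and simply connected.
\begin{enumerate}
\item If $M$ is a non-K\"ahler BHE manifold with integral torsion, then the flow of $JV$ is periodic and $|V|^2\in\pi^2\Q$.
\item If $M$ is $\nabla$-Einstein with $V=0$, $c\neq0$ and integral torsion, then the Reeb flow is periodic. If $\ell$ is its period, then $c\ell\in2\pi\Z$, and $k:=\ell^2$ is an integer divisible by the order of every isotropy group.
\end{enumerate}
\end{thm}

Physically, this is the rationality of the R-symmetry and of the central charge suggested by $c$-extremization \cite{BB,CGMS}. In the related setting of type IIB supergravity, it is observed in \cite{GMS} that all known solutions with quantized flux are quasi-regular.

A compact $\nabla$-Einstein $5$-manifold with non-constant $f$ has $V=0$, $c\ne0$ and finite fundamental group. If its torsion is integral, Theorem~\ref{thm:A} applies to the universal cover, and we call the resulting integer $k$ the \emph{level}. The name comes from the round $\SU(2)$, for which $\ell^2=\int H$. Our main result, proved in Section~6, is the following.

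\begin{thm}\label{thm:B}
For each $k$, the compact $5$-dimensional $\nabla$-Einstein manifolds with non-constant potential, integral torsion and level $k$ fall into finitely many diffeomorphism types. The same is true up to diffeomorphisms which are equivariant for the Reeb circle actions. Moreover $b_2(M)\le C_0k^7$ for an absolute constant $C_0$.
\end{thm}

No bound is assumed on the curvature, the volume, the diameter or the transverse K\"ahler class. Every quasi-regular solution has integral torsion after rescaling, and neither hypothesis on the torsion can be dropped (Remark~\ref{rmk:sharp}).

Section~7 deals with dimensions six and seven. A non-K\"ahler BHE threefold is \emph{quasi-regular} if $V,JV$ generate a $2$-torus. A $7$-dimensional $\nabla$-Einstein manifold with $V\neq0$ is quasi-regular if $\xi,V,\varphi V$ generate a $3$-torus. In both cases the quotient is a K\"ahler orbifold surface $\cX$. The \emph{index} is the least $k$ such that $kK_{\cX}$ is Cartier on the underlying variety. It divides any common multiple of the orders of the isotropy groups.

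\begin{thm}\label{thm:C}
Let $M$ be compact, simply connected and quasi-regular of index $k$, and either a non-K\"ahler BHE threefold or a $7$-dimensional $\nabla$-Einstein manifold with $V\neq0$. Then $b_2(M)\le C_0k^7$, and $\cX$ belongs to one of finitely many algebraic families, depending only on $k$. In dimension six, $M$ has one of finitely many diffeomorphism types, depending only on $k$.
\end{thm}

These threefolds are elliptically fibred, so Theorem~\ref{thm:C} may be compared with Gross's finiteness theorem for elliptic Calabi--Yau threefolds \cite{Gr}. In dimension six the index is a hypothesis: we do not bound it in terms of the flux. We also leave open whether Theorem~\ref{thm:B} holds with the constant $c$ fixed in place of the level.

\medskip
The difficulty is that the anticanonical class of $\cX$ need not be nef, so that $\cX$ is not a del Pezzo orbifold in general. In fact, orbifolds of a fixed index with arbitrarily large $b_2$ satisfy both the cohomological constraints and the Futaki and Matsushima type conditions of \cite{ALL} (Example~\ref{ex}). The key ingredient is a new obstruction, obtained in Section~4 from the Hermite--Einstein metric on the holomorphic Courant algebroid \cite{Bi,GJS}. For every ruling with fibre $F$ and every section $C$,
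\[
c_1(\cX)\cdot[\omega]\le 2\,C\cdot[\omega]+4\,F\cdot[\omega].
\]
In Section~5 we combine this inequality with an estimate on the singular fibres of the ruling to obtain boundedness.

\section{Preliminaries}

All manifolds are connected. Let $(M,\varphi,\xi,\eta,g)$ be a normal almost contact metric manifold with Killing Reeb field and fundamental form $\Phi$. The Friedrich--Ivanov connection \cite{FI} is $\nabla=\nabla^g+\frac12H$, where $H=\eta\wedge d\eta+d^\varphi\Phi$. The structure is \emph{$\nabla$-Einstein} if $dH=0$ and the restricted holonomy of $\nabla$ lies in $\SU(n)$, where $\dim M=2n+1$. Then $c=\frac12g(d\eta,\Phi)$ is constant and $M\times S^1$ is BHE \cite[Proposition 5.2, Remark 5.6]{BFFG}. A BHE manifold is a Hermitian manifold whose Bismut connection $\nabla=\nabla^g+\frac12H$ satisfies the same two conditions. To treat both cases together, on a Hermitian manifold we put $\varphi=J$ and $c=0$. We also write $\nabla^-=\nabla^g-\frac12H$.

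If $M$ is compact, there is a function $f$, unique up to a constant, such that
\begin{equation}\label{eq:soliton}
\Ric+\nabla^gdf=\tfrac14H^2,\qquad d^*(e^{-f}H)=0,
\end{equation}
where $H^2_{ij}=H_{ikl}H_{jkl}$, and $V=\theta^\sharp-\operatorname{grad}f$ is $\nabla$-parallel \cite{GJS,ABLS,KS}. By uniqueness, $f$ is invariant under the Killing fields that preserve $H$. In the Hermitian case $V$ and $JV$ are holomorphic Killing fields, and they vanish only if $g$ is K\"ahler \cite[Proposition 2.6]{GJS}.

Put $R=c\,\xi+\varphi V$. If $\{x_i,\varphi x_i\}$ is a horizontal orthonormal frame, the trace formula for the torsion (see \cite[Section 3]{BFFG}) reads
\begin{equation}\label{eq:trace}
\sum_iH(U,x_i,\varphi x_i)=-g(R,U)+df(\varphi U).
\end{equation}

We shall use the following part of the five-dimensional classification.

\begin{thm}[{\cite[Theorems 5.12 and 5.16]{BFFG}}]\label{thm:BFFG}
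Let $M$ be a compact $5$-dimensional $\nabla$-Einstein manifold with non-constant $f$. Then $V=0$, $c\neq0$, and $\nabla$ is not flat. The transverse metric is conformal to a K\"ahler metric with positive scalar curvature and Ricci form $c\,d\eta$.
\end{thm}

The next definition covers the three dimensions at once.

\begin{defn}\label{def:base}
A compact K\"ahler orbifold surface $(\cX,\omega)$ is a \emph{BHE base} if $\cX=N/T$, where $N$ is a compact BHE manifold and $T$ is a torus acting effectively and locally freely by holomorphic isometries with $J$-invariant orbits, and the following conditions hold.
\begin{enumerate}
\item The Hermitian form of $N$ is $\omega_N=i\sum_j\vartheta_j\wedge\bar\vartheta_j+u\,\omega$. Here $u>0$ is basic, the $\vartheta_j$ are invariant $(1,0)$-forms restricting to a $(1,0)$-coframe on each orbit, and each $d\vartheta_j$ is basic of type $(1,1)$.
\item $c_1(\cX)\cdot[\omega]>0$ and $c_1(\cX)^2\ge0$.
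\end{enumerate}
\end{defn}

\begin{lem}\label{lem:base}
The quotients $\cX$ in Theorem~\ref{thm:C} are BHE bases. So is the quotient of a manifold as in Theorem~\ref{thm:BFFG} with periodic Reeb flow, and in this case $c_1(\cX)^2=0$.
\end{lem}

\begin{proof}
In odd dimensions take $N=M\times S^1$. We use Theorem~\ref{thm:BFFG} in dimension five, \cite[Theorem 1.1]{ABLS} in dimension six, and \cite[Theorem 5.18]{BFFG} in dimension seven. They give condition 1 and the positivity of the scalar curvature of $\omega$, which implies $c_1\cdot[\omega]>0$.

They also give an orthonormal basis $\eta_1,\eta_2,\dots$ of real connection forms such that $d\eta_1$ is a non-zero constant multiple of the Ricci form and the other $d\eta_j$ are primitive. The equation $dH=0$ implies $\sum_j[d\eta_j]^2=0$ on $\cX$. Primitive real $(1,1)$-forms have non-positive square, so $c_1^2\geq0$. In dimension five the only other form is closed, and equality holds.
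\end{proof}

Let $\cX$ be a BHE base with $b_1(\cX)=0$. Denote by $X$ the underlying normal surface and by $\Delta=\sum(1-1/m_i)\Delta_i$ the branch divisor, so that $K_\cX=K_X+\Delta$. Let $r\colon Y\to X$ be the minimal resolution, and set
\[
D=-r^*K_\cX=-(K_Y+\Delta_Y),\qquad A=r^*[\omega].
\]
The local groups are abelian, so $(X,\Delta)$ is locally toric. Hence the $r$-exceptional curves and the components of $\Delta_Y$ together form a simple normal crossing divisor, and the coefficients of $\Delta_Y$ lie in $[0,1)$. If $kK_\cX$ is Cartier, they belong to $\frac1k\Z$. The class $A$ is non-negative on all curves and vanishes only on the $r$-exceptional ones. Moreover
\begin{equation}\label{eq:num}
A^2>0,\qquad D\cdot A>0,\qquad D^2\geq0.
\end{equation}
In particular $K_Y\cdot A<0$, so all plurigenera of $Y$ vanish. Since $b_1(Y)=0$, Castelnuovo's criterion shows that $Y$ is rational.

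\section{Quantized torsion}

Parallel vector fields for $\nabla$ and $\nabla^-$ are the chiral currents of the associated sigma model, see \cite{RV}. The following Bochner argument shows that they account for all symmetries which leave the flux invariant in cohomology.

\begin{lem}\label{lem:split}
Let $(M,g,H,f)$ be a compact solution of \eqref{eq:soliton} with $dH=0$ and $b_1(M)=0$. Let $U$ be a Killing field such that $\iota_UH$ is exact. Then there is a unique decomposition
\[
U=U_++U_-,\qquad \nabla U_+=0,\qquad \nabla^-U_-=0.
\]
The fields $U_\pm$ are Killing, and $\iota_{U_\pm}H=\pm dU_\pm^\flat$.
\end{lem}

\begin{proof}
Write $\dv_fW=e^f\dv(e^{-f}W)$. For arbitrary vector fields $W,W'$ we have, in an orthonormal frame,
\[
g(\nabla_iW,e_j)\,g(\nabla^-_jW',e_i)=\nabla^g_iW_j\,\nabla^g_jW'_i-\tfrac12H_{ijk}\nabla^g_i(W_jW'_k)+\tfrac14H^2(W,W').
\]
We integrate against $e^{-f}$. The first term gives the integral of $\dv_fW\dv_fW'-(\Ric+\nabla^gdf)(W,W')$. By \eqref{eq:soliton}, the second term integrates to zero and the third cancels the curvature term. Thus
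\begin{equation}\label{eq:bochner}
\int_Mg(\nabla_iW,e_j)\,g(\nabla^-_jW',e_i)\,e^{-f}=\int_M\dv_fW\,\dv_fW'\,e^{-f}.
\end{equation}

Since $U$ preserves $g$ and $H$, it preserves $f$, and so $\dv_fU=0$. Choose $\mu$ with $d\mu=\iota_UH$. After adding an exact form we may assume $\dv_f\mu^\sharp=0$. For $U_\pm=\frac12(U\pm\mu^\sharp)$ we find
\[
g(\nabla_iU_+,e_j)+g(\nabla^-_jU_-,e_i)=\tfrac12\bigl(\cL_Ug+d\mu-\iota_UH\bigr)(e_i,e_j)=0.
\]
Then \eqref{eq:bochner} gives $\int_M|\nabla U_+|^2e^{-f}=0$, and $\nabla^-U_-=0$ follows.

A field which is parallel for both connections is parallel for $\nabla^g$, so it vanishes because $b_1(M)=0$. This proves uniqueness. The last assertions are the symmetric and skew parts of $\nabla U_+=0$ and $\nabla^-U_-=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
In the two cases $R=JV$ and $R=c\,\xi$ respectively, so $R$ is a parallel infinitesimal automorphism. Let $\ft\ni R$ be the Lie algebra of a maximal torus of the compact automorphism group of the structure. It is defined over $\Q$ by the lattice $\ker\exp$. Put
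\[
\ft_0=\{U\in\ft\ :\ [\iota_UH]=0\}.
\]
This subspace contains $R$. It is rational, because $[\iota_UH]$ is integral for every lattice vector $U$. Let $T_0$ be the corresponding torus.

\step{Step 1: A non-degenerate form.}
Let $U\in\ft_0$. By uniqueness, the fields $U_\pm$ of Lemma~\ref{lem:split} commute with $\ft$. Since $\nabla^-U_-=0$, we have $\cL_{U_-}=\nabla_{U_-}$ on all tensors. Hence $U_-$ preserves the structure, and so does $U_+=U-U_-$. By maximality $U_\pm\in\ft$, and then $U_\pm\in\ft_0$. It follows that
\[
B(U,W)=g(U_+,W_+)-g(U_-,W_-)
\]
is a non-degenerate bilinear form on $\ft_0$.

\step{Step 2: The form is rational.}
Put $\mu_U=U_+^\flat-U_-^\flat$. In the Cartan model of $T_0$-equivariant cohomology,
\[
(d-\iota_U)(H+\mu_U)=-B(U,U).
\]
So in the spectral sequence of $M\to M_{T_0}\to BT_0$ with real coefficients, $[H]$ transgresses to the quadratic form of $B$, up to sign. Since $M$ is simply connected, $H^1(M,\Z)=0$ and $H^2(M,\Z)$ is torsion-free. Therefore an integral lift of $[H]$ is transgressive as well, and its transgression is a well-defined element of $H^4(BT_0,\Z)$. Thus $B(U,U)$ is an integral quadratic form on the lattice, and its image in $H^4_{T_0}(M,\Z)$ vanishes.

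\step{Step 3: The field $R$ is dual to a weight.}
Let $\Omega$ be a $\nabla$-parallel horizontal complex volume form, and write $\cL_U\Omega=2\pi i\chi(U)\Omega$. The linear form $\chi$ is integral on the lattice. For $U\in\ft_0$ we have $\chi(U_-)=0$, since $\cL_{U_-}=\nabla_{U_-}$.

On vector fields, $\cL_{U_+}-\nabla_{U_+}$ is the skew endomorphism defined by $-\iota_{U_+}H$. Hence $2\pi\chi(U_+)$ equals the left-hand side of \eqref{eq:trace} at $U_+$, up to a universal sign. The field $\varphi U_+$ is parallel, so it preserves $g$, $H$ and $f$. We conclude that
\[
2\pi\chi=\pm B(R,\cdot)\quad\text{on }\ft_0 .
\]
By Steps 1 and 2, $R/2\pi$ is a rational vector. So its flow is periodic and $|R|^2=B(R,R)\in\pi^2\Q$.

In the second case, $\ell\xi$ is a primitive lattice vector. Therefore $k=\ell^2=B(\ell\xi,\ell\xi)$ and $c\ell/2\pi=\pm\chi(\ell\xi)$ are integers. If $\tau$ generates $H^2(BS^1,\Z)$ for the Reeb circle, then $k\tau^2$ vanishes in $H^4_{S^1}(M,\Z)$ by Step 2. We restrict this relation to an orbit with isotropy group $\Z_m$. As $\tau^2$ has order $m$ in $H^4(B\Z_m,\Z)$, we obtain $m\mid k$.
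\end{proof}

\section{An inequality for rulings}

By a \emph{ruling} we mean a morphism $Y\to\PP^1$ with general fibre $F\cong\PP^1$. It need not descend to $X$.

\begin{thm}\label{thm:ineq}
Let $\cX$ be a BHE base with $b_1(\cX)=0$. Let $t\colon Y\to\PP^1$ be a ruling, let $\sigma$ be a section, and let $1-a$ be the coefficient of $\sigma$ in $\Delta_Y$. Then
\[
(D-2a\sigma-4F)\cdot A\le0 .
\]
\end{thm}

\begin{proof}
Choose the coordinate on $\PP^1$ so that $F=\{t=\infty\}$ is a general fibre, and denote its image in $\cX$ by the same letter. Let $C$ be the reduced divisor defined by $r(\sigma)$ in the orbifold charts, with $C=\emptyset$ if $\sigma$ is $r$-exceptional. Its class is $a\,r_*\sigma$. The orbifold line bundle
\[
\cL=K_\cX^{-1}(-2C-4F)
\]
therefore has degree $(D-2a\sigma-4F)\cdot A$. We shall map its pull-back to $N$ non-trivially into a Hermite--Einstein bundle of degree zero.

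\step{Step 1: The Courant algebroid.}
Consider the holomorphic bundle $Q=T^{1,0}N\oplus\Lambda^{1,0}N$ with
\[
\db_Q(W+\alpha)=\db W+\db\alpha+\kappa\,\iota_W\partial\omega_N .
\]
Here $\kappa\ne0$ is a constant, whose value does not affect the isomorphism class, and $(1,1)$-forms are viewed as $(0,1)$-forms with values in $\Lambda^{1,0}N$. Since $N$ is BHE, $Q$ has a Hermitian metric whose Chern curvature has zero $\omega_N$-trace (see \cite[Theorem 2.9]{Bi} and \cite[Sections 3 and 4]{GJS}). The same is then true of $\Lambda^2Q$.

\step{Step 2: Logarithmic potentials.}
The space $H^2(Y,\C)$ is spanned by $\sigma$, $F$ and the components of the reducible fibres. Hence $H^2(X,\C)$ is spanned by $C$, $F$ and finitely many curves on which $t$ is constant. Let $s_l$ be defining sections of all these curves, in line bundles with fixed Hermitian metrics. Let $X^\circ$ be the complement of the curves and of the singular points of $X$. By the $\partial\db$-lemma on $\cX$ there are complex functions
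\[
w_j=\sum_lc_{jl}\log|s_l|^2+\text{(smooth)},\qquad c_{jl}\in\C,
\]
with $d\vartheta_j=d\partial w_j$ over $X^\circ$. The $(1,0)$-forms $\zeta_j=\vartheta_j-\partial w_j$ are closed, hence holomorphic. Moreover
\begin{equation}\label{eq:domega}
\partial\omega_N=-i\sum_j\vartheta_j\wedge\partial\db\bar w_j+\partial u\wedge\omega .
\end{equation}

\step{Step 3: A holomorphic map over $X^\circ$.}
A local holomorphic section $\Pi$ of $\cL$ is a bivector on an orbifold chart, vanishing to order two along $C$ and to order four along $F$. Put $Z=\Pi(dt,\cdot)$, so that $dt(Z)=0$. Let $\tilde Z$ be the lift of $Z$ to $N$ which is annihilated by all the $\zeta_j$. It is holomorphic, and $\vartheta_j(\tilde Z)=Zw_j$.

Where $dt\neq0$, take holomorphic coordinates $(x,t)$ and write $Z=h\,\partial_x$. We compute modulo multiples of $dt$. The $(2,1)$-form $\partial u\wedge\omega$ is a multiple of $dx\wedge dt$, so its contraction with $Z$ is zero modulo $dt$. Since $h$ is holomorphic,
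\[
\iota_Z\partial\db\bar w_j=\db(Z\bar w_j),\qquad
(Zw_j)\,\partial\db\bar w_j\equiv h\,\partial_xw_j\,dx\wedge\db(\partial_x\bar w_j)\equiv\partial w_j\wedge\db(Z\bar w_j).
\]
Consequently
\[
\iota_{\tilde Z}\bigl(\vartheta_j\wedge\partial\db\bar w_j\bigr)\equiv(\partial w_j-\vartheta_j)\wedge\db(Z\bar w_j)=\db\bigl((Z\bar w_j)\,\zeta_j\bigr).
\]
By \eqref{eq:domega}, the section $q=\tilde Z+i\kappa\sum_j(Z\bar w_j)\zeta_j$ satisfies $\db_Qq\equiv0$. As $dt$ is a holomorphic section of $Q$, the formula
\[
\Psi(\Pi)=dt\wedge\Bigl(\tilde Z+i\kappa\sum_j(Z\bar w_j)\,\zeta_j\Bigr)
\]
defines a non-zero holomorphic map from the pull-back of $\cL$ to $\Lambda^2Q$ over $X^\circ$.

\step{Step 4: Extension to $N$.}
We check that $\Psi(\Pi)$ is bounded near a general point of each removed curve. Let $s=0$ be its equation in an orbifold chart. The forms $\partial w_j$ and $\partial\bar w_j$ are constant multiples of $ds/s$, up to bounded terms.
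\begin{enumerate}
\item Along $C$ we have $Z=O(|s|^2)$. So $Zw_j$ and $Z\bar w_j$ are $O(|s|)$, while $\zeta_j=O(|s|^{-1})$. Hence $q$ is bounded.
\item Along a curve on which $t=t_0\neq\infty$, the function $t-t_0$ is a unit times a power of $s$. Hence $dt\wedge ds/s$ is holomorphic. It follows that $Zw_j=\Pi(dt,\partial w_j)$, $Z\bar w_j$ and $dt\wedge\zeta_j$ are bounded.
\item Along $F$ we replace $t$ by $1/t$ and argue as in the previous case. Since $\Psi$ is quadratic in $dt$, this produces a factor $t^4$, which is cancelled by the vanishing of $\Pi$.
\end{enumerate}
The remaining locus has codimension two in $N$. By the theorems of Riemann and Hartogs, $\Psi$ extends holomorphically to $N$.

\step{Step 5: Conclusion.}
Choose a metric on $\cL$ whose curvature has constant $\omega$-trace $\lambda$. Then $\lambda$ has the sign of $\deg\cL$, and the $\omega_N$-trace of the curvature of the pull-back is $\lambda/u$. If $\lambda>0$, the bundle $\cL^{-1}\otimes\Lambda^2Q$ has negative definite mean curvature. The Bochner formula at a maximum point of $|\Psi|^2$ then gives $\Psi=0$, a contradiction.
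\end{proof}

\begin{ex}\label{ex}
Let $\sigma,\sigma'$ be disjoint sections of the Hirzebruch surface $\FF_n$, with $\sigma^2=-n$ and $n\equiv3\pmod 9$. Blow up $p=(5n+84)/9$ distinct points of $\sigma'$ and one general point, with exceptional curves $E_1,\dots,E_p$ and $E$. Give $\sigma$ and the strict transform of $\sigma'$ the multiplicities $3$ and $2$. The resulting orbifold has index $6$ and $b_2=p+3$. It has no holomorphic vector fields, because such a field would preserve three fibres, both sections and a further point. The class
\[
D=\tfrac56\sigma+\bigl(\tfrac n2+2\bigr)F-\tfrac12\textstyle\sum E_i-E
\]
is effective, and $D^2=0$. So condition 2 of Definition~\ref{def:base} holds for every K\"ahler class, and the obstructions of \cite{ALL} vanish. However,
\[
D-\tfrac23\sigma-4F=\tfrac16\sigma+\bigl(\tfrac n2-2\bigr)F-\tfrac12\textstyle\sum E_i-E
\]
is effective and non-zero for $n\geq39$. By Theorem~\ref{thm:ineq}, these orbifolds are not BHE bases.
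\end{ex}

\section{Boundedness of the transverse geometry}

Throughout this section $\cX$ is a BHE base with $b_1(\cX)=0$, and $kK_\cX$ is Cartier.

\begin{thm}\label{thm:bounded}
We have $b_2(X)\le b_2(Y)\le C_0k^7$ for an absolute constant $C_0$. For fixed $k$, the orbifolds $\cX$ are fibres of finitely many smooth proper families of orbifolds over irreducible varieties. In particular, there are finitely many pairs $(\cX,c_1(\cX))$ up to orbifold diffeomorphism.
\end{thm}

If $Y=\PP^2$, then $k\Delta_Y$ is an effective integral divisor of degree less than $3k$, and the statement is clear. So we assume that $Y$ has a ruling.

\subsection{Numerical estimates}

Fix any ruling, and a section $\sigma$ with $\sigma^2=-n\le0$. For instance, take the strict transform of a minimal section of a relatively minimal model. Each fibre $F_t$ is a tree of smooth rational curves. Its \emph{root} is the component meeting $\sigma$, which has multiplicity one. A reducible fibre always contains a $(-1)$-curve other than its root. So we can contract all components except the roots, and we obtain a morphism $\nu\colon Y\to\FF_n$ which is an isomorphism near $\sigma$.

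Let $\cE_i$ be the total transforms of the exceptional curves of $\nu$, and write
\[
D\equiv d\sigma+zF-G,\qquad G=\sum_i\gamma_i\cE_i,\qquad \gamma_i\in\tfrac1k\Z .
\]
Let $1-a$ be the coefficient of $\sigma$ in $\Delta_Y$. Put $\Delta'=\Delta_Y-(1-a)\sigma$ and
\[
s=\Delta'\cdot\sigma\geq0,\qquad b=1-\Delta'\cdot F\le1 .
\]
Then $a,b\in\frac1k\Z$, $\frac1k\le a\le1$ and $d=D\cdot F=a+b\le2$. By \eqref{eq:num} and the Hodge index theorem, $d\geq0$. Adjunction on $\sigma$ gives $z-dn=D\cdot\sigma=2-an-s$. Hence
\begin{equation}\label{eq:D2}
z=bn+2-s,\qquad 0\le D^2=(b^2-a^2)\,n+2d\,(2-s)+G^2 .
\end{equation}

When $b>a$, this inequality does not bound $n$, and Theorem~\ref{thm:ineq} is needed. To apply it we must compare $G$ with the fibres. Write $G=\sum_tG_t$ with $G_t$ supported on $F_t$, and let $p_t\geq0$ be the least number such that $G_t\le p_tF_t$. Put $P=\sum_tp_t$. The next estimate is related to the inequality between thinness and skewness of valuations in \cite{FJ}.

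\begin{lem}\label{lem:fibre}
If $b>0$, then $-G^2\geq b\,(P-s)$.
\end{lem}

\begin{proof}
Fix a fibre $F_t=\sum m_lE_l$ with root $E_0$. Let $1-a_l$ be the coefficient of $E_l$ in $\Delta_Y$. Write $G_t=\sum m_lx_lE_l$ and $y_l=a_l/m_l\in(0,1]$. Then $x_0=0$ and $p_t=\max_lx_l$. The numbers $s_t:=1-y_0$ satisfy $\sum_ts_t\le s$.

Let $(i,j)$ be an edge of the dual tree, with $j$ farther from the root. Let $F'=\sum m_lE_l$, where the sum runs over $j$ and the vertices beyond it. For any divisor $U=\sum m_lu_lE_l$, the relations $F_t\cdot E_l=0$ give
\begin{equation}\label{eq:tree}
U\cdot F'=m_im_j(u_i-u_j),\qquad -U^2=\sum_{\text{edges }(l,l')}m_lm_{l'}(u_l-u_{l'})^2 .
\end{equation}

We claim that
\begin{equation}\label{eq:thin}
-(K_Y+F_{t,\mathrm{red}})\cdot F'\geq1 .
\end{equation}
By adjunction the left-hand side is $\sum m_l(2-v_l)$, summed over the components of $F'$, where $v_l$ is the valence of $l$ in the dual tree. We follow this sum along the blow-ups which build $F_t$ from its root. Blowing up a smooth point of the reduced fibre on $E_l$ leaves the sums of the old edges unchanged, and creates a new edge with sum $m_l\geq1$. Blowing up a node replaces an edge by two edges with the same sum, and changes no other sum. This proves \eqref{eq:thin}.

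Let $\Delta^h$ be the horizontal part of $\Delta'$, so that $\Delta^h\cdot F'\le\Delta'\cdot F=1-b$. We compute $D\cdot F'$ in two ways, using \eqref{eq:tree}. On one hand, $D\cdot F'=-G_t\cdot F'=m_im_j(x_j-x_i)$. On the other hand, the part of $\Delta_Y$ supported on $F_t$ is $F_{t,\mathrm{red}}-\sum m_ly_lE_l$, so
\[
D\cdot F'=-(K_Y+F_{t,\mathrm{red}})\cdot F'-\Delta^h\cdot F'+m_im_j(y_i-y_j).
\]
Together with \eqref{eq:thin}, this gives
\[
(x_j+y_j)-(x_i+y_i)\geq\frac{b}{m_im_j}.
\]

Suppose $p_t>0$, and sum along the path from the root to a vertex $l$ with $x_l=p_t$. We get
\[
\sum_{\text{path}}\frac1{m_im_j}\le\frac{p_t+y_l-y_0}{b}\le\frac{p_t+s_t}{b}.
\]
By \eqref{eq:tree} and the Cauchy--Schwarz inequality along this path,
\[
-G_t^2\geq\frac{b\,p_t^2}{p_t+s_t}\geq b\,(p_t-s_t).
\]
The resulting bound is trivial if $p_t=0$. The lemma follows by summing over $t$.
\end{proof}

\begin{prop}\label{prop:num}
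We have $n\le17k^2$, $s\le5k$ and $\sum_i\gamma_i^2\le25k^2$.
\end{prop}

\begin{proof}
Recall that $\sum\gamma_i^2=-G^2$. We distinguish three cases.

\smallskip\noindent\emph{Case 1: $d=0$.}
By the Hodge index theorem, $D\equiv zF$ with $z>0$. So $G=0$, and \eqref{eq:D2} gives $an+s<2$.

\smallskip\noindent\emph{Case 2: $d>0$ and $b<a$.}
Now \eqref{eq:D2} reads $d(a-b)n+2ds-G^2\le4d$. Since $a-b\geq\frac1k$, we get $n\le4k$, $s\le2$ and $-G^2\le8$.

\smallskip\noindent\emph{Case 3: $b\geq a$.}
The class
\[
(D-2a\sigma-4F)-(z-4-P)F\equiv(b-a)\sigma+\sum_t(p_tF_t-G_t)
\]
is effective. Since $F\cdot A>0$, Theorem~\ref{thm:ineq} gives $z\le4+P$, that is,
\[
bn\le2+P+s .
\]
We insert this and Lemma~\ref{lem:fibre} into \eqref{eq:D2}:
\begin{align*}
0&\le\Bigl(b-\frac{a^2}b\Bigr)(2+P+s)+2(a+b)(2-s)-b(P-s)\\
&=6b+4a-\frac{2a^2}{b}-\frac{a^2}bP-\Bigl(2a+\frac{a^2}b\Bigr)s .
\end{align*}
Hence $P\le10b^2/a^2$ and $s\le5b/a$. As $\frac1k\le a\le b\le1$, it follows that $s\le5k$ and
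\[
n\le\frac2b+\frac{10b}{a^2}+\frac5a\le17k^2 .
\]
Finally, \eqref{eq:D2} gives $-G^2\le n+8\le25k^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bounded}}

In this proof the constants implicit in $O(\cdot)$ are absolute, and ``bounded'' means bounded in terms of $k$.

\step{Step 1: The boundary on $\FF_n$.}
The divisor $\Delta_0=\nu_*\Delta_Y$ has class $(2-d)\sigma+((1-b)n+s)F$, where $0\le1-b\le2$. Since $k\Delta_0$ is integral, Proposition~\ref{prop:num} shows that its support $\Theta_0$ has class $x\sigma+yF$ with $0\le x\le2k$ and $0\le y\le39k^3$. By the genus formula, the total delta invariant of $\Theta_0$ is $\delta=O(k^4)$. The multiplicity of $\Theta_0$ at any point is at most $2k+1$.

\step{Step 2: The number of blow-ups.}
At each stage of $\nu$, let $\Theta$ be the union of the strict transform of $\Theta_0$ and the exceptional curves. Its multiplicities are at most $2k+3$. We call the $i$-th blow-up \emph{simple} if $\gamma_i=0$ and $\Theta$ has normal crossings at the centre.

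At most $25k^4$ of the $\gamma_i$ are non-zero. A centre at which $\Theta$ does not have normal crossings is a centre of the minimal normal crossing resolution of $\Theta_0$, and there are at most $3\delta$ of those. Indeed, at most $\delta$ of them are singular points of the strict transform, and their multiplicities add up to at most $2\delta$. This sum bounds the intersection number with the reduced exceptional divisor, and hence the number of further blow-ups. Thus $O(k^4)$ blow-ups are not simple.

Now consider a simple blow-up. The coefficient of its exceptional curve in $\Delta_Y$ is the multiplicity at the centre of the image of $\Delta_Y$, minus one. All coefficients lie in $[0,1-\frac1k]$. So the centre is a node of $\Theta$. If its branches have coefficients $1-a'$ and $1-a''$, the new curve has coefficient $1-(a'+a'')$.

The curves obtained from this node by simple blow-ups alone correspond to distinct coprime pairs $(i,j)$ of positive integers, and have coefficients $1-(ia'+ja'')\geq0$. Hence $i+j\le k$, and there are fewer than $k^2$ of them. Every simple blow-up arises in this way, either from a node of $\Theta_0$ or from a node created by a non-simple blow-up. There are $O(k^5)$ such nodes, so $b_2(Y)=O(k^7)$.

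\medskip
We have also shown that $Y$ is a bounded number of blow-ups of $\FF_n$, with $n$ bounded, and that the components of $\Delta_Y$ have bounded classes in the basis $\sigma,F,\cE_i$. To control the other $r$-exceptional curves, we now choose the ruling.

\step{Step 3: The choice of the ruling.}
All log discrepancies of $X$ are at least $\frac1k$, and $K_X\cdot[\omega]<0$. The minimal model program gives a birational morphism $X\to X'$ onto a Mori fibre space, whose log discrepancies are again at least $\frac1k$. The map $Y\to X'$ contracts every $r$-exceptional curve $E$, and it factors through the minimal resolution $Y'$ of $X'$.

If $X'$ fibres over $\PP^1$, we use this ruling, and then $E\cdot F=0$. Otherwise $X'$ is a del Pezzo surface. By Alexeev's theorem \cite{Al}, del Pezzo surfaces with log discrepancies at least $\frac1k$ form a bounded family. If $Y'\neq\PP^2$, it therefore has a ruling of bounded degree on the exceptional curves of $Y'\to X'$, which we pull back to $Y$. If $Y'=\PP^2$, we use the lines through a point blown up by $Y\to\PP^2$. In all cases $E\cdot F$ is bounded.

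\step{Step 4: The exceptional curves.}
Let $E$ be an $r$-exceptional curve which is not a component of $\Delta_Y$. Then $D\cdot E=0$ gives $K_Y\cdot E\le0$, so $E^2=-2$. Write $E\equiv x\sigma+yF-\sum u_i\cE_i$, where $x=E\cdot F$ is bounded.

If $x=0$, then $E$ is a component of a fibre, and its class is bounded. If $x>0$, then $d\geq\frac1k$, since $d=0$ would give $D\cdot E=zx>0$. In this case
\[
\sum_i\Bigl(u_i-\frac xd\gamma_i\Bigr)^2=-\Bigl(E-\frac xdD\Bigr)^2=2-\frac{x^2}{d^2}D^2\le2 .
\]
So the $u_i$ are bounded, and then $D\cdot E=0$ bounds $y$.

\step{Step 5: Families.}
The surfaces $Y$, together with the components of $\Delta_Y$ and the $r$-exceptional curves, thus form a bounded family. There are finitely many choices for the coefficients and for the set of exceptional curves, and these data determine $\cX$.

After stratifying the parameter space and passing to finite covers, the curves form a relative simple normal crossing divisor with labelled components. On the geometric generic fibre of a stratum we contract the exceptional chains \cite{Ar} and form the associated orbifold. This construction spreads out to a smooth proper family of orbifolds over a dense open set. Noetherian induction gives finitely many such families. The last assertion of the theorem follows from Ehresmann's theorem for orbifolds. \qed

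\section{Compact \texorpdfstring{$\nabla$}{nabla}-Einstein manifolds in dimension 5}

The following lemma is a consequence of the splitting theorem, as in \cite{St}.

\begin{lem}\label{lem:pi1}
A compact $5$-dimensional $\nabla$-Einstein manifold with non-constant $f$ has finite fundamental group.
\end{lem}

\begin{proof}
Suppose not. By \eqref{eq:soliton} the Bakry--\'Emery Ricci tensor is non-negative. By \cite[Theorem 6.6]{WW}, the universal cover then has a non-zero $\nabla^g$-parallel field $U$ with $Uf=0$. Equation \eqref{eq:soliton} gives $\iota_UH=0$, so $\nabla U=0$. Since $\iota_\xi H=d\eta\neq0$, the field $U$ is not a multiple of $\xi$. A subgroup of $\SU(2)$ which fixes a non-zero vector of $\C^2$ is trivial. So $\nabla$ is flat, contradicting Theorem~\ref{thm:BFFG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Gamma=\pi_1(M)$ and let $\tilde M$ be the universal cover, which is compact by Lemma~\ref{lem:pi1}. As before, ``bounded'' means bounded in terms of $k$.

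\step{Step 1: The universal cover.}
By Theorem~\ref{thm:A}, the Reeb flow of $\tilde M$ has period $\ell=\sqrt k$, its isotropy orders divide $k$, and $I=|c|\ell/2\pi$ is a positive integer. By Lemma~\ref{lem:base}, $\tilde\cX=\tilde M/S^1$ is a BHE base with $b_1=0$, and $kK_{\tilde\cX}$ is Cartier. The Gysin sequence and Theorem~\ref{thm:bounded} give
\[
b_2(M)\le b_2(\tilde M)\le b_2(\tilde\cX)\le C_0k^7 .
\]
The Ricci form is $c\,d\eta$, so the real Euler class $e=\pm[d\eta/\ell]$ of $\tilde M\to\tilde\cX$ satisfies
\begin{equation}\label{eq:euler}
c_1(\tilde\cX)=\pm I\,e .
\end{equation}

\step{Step 2: Bounds for $|\Gamma|$ and $I$.}
We use the notation of Section~5 for $\tilde\cX$. Here $D^2=0$ and $D\not\equiv0$, so $Y\neq\PP^2$. Choose a class $C$ among $\sigma,F,\cE_i$ such that $D\cdot C\neq0$. The number $|D\cdot C|$ is bounded by Proposition~\ref{prop:num}. The linear system of $C$ is a point or a pencil.

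The finite group $\Gamma$ acts on $Y$. Since $b_2(Y)$ is bounded, Minkowski's bound for finite subgroups of $\mathrm{GL}(b_2,\Z)$ shows that the stabilizer of the class $C$ has bounded index. A finite group of automorphisms of $\PP^1$ has an orbit with at most $12$ points. Hence a subgroup $\Gamma'\subset\Gamma$ of bounded index preserves a divisor $C'$ in the linear system of $C$.

Let $\Sigma$ be the pull-back of $r_*C'$ to $\tilde M$, in which each component is counted with the order of its generic isotropy group as an extra factor. It is a $\Gamma'$-invariant integral $3$-cycle. The basic $3$-form $d^\varphi\Phi$ vanishes on $\Sigma$. So \eqref{eq:euler} gives
\[
\int_\Sigma H=\int_\Sigma\eta\wedge d\eta=\pm\ell^2\,e\cdot r_*C'=\pm\frac kI\,D\cdot C\neq0 .
\]
The group $\Gamma'$ acts freely, so $\Sigma$ is the full preimage of an integral cycle in $\tilde M/\Gamma'$. Since $H$ has integral periods on $M$, the integral above is divisible by $|\Gamma'|$. Therefore
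\[
I\,|\Gamma'|\le k\,|D\cdot C| ,
\]
and both $I$ and $|\Gamma|$ are bounded.

\step{Step 3: Conclusion.}
The Reeb flow of $M$ has period $\ell/p$, where $p$ is the order of $\Gamma\cap S^1$. Its isotropy orders divide $k|\Gamma|$. By Theorem~\ref{thm:bounded}, the pair $(\cX,c_1(\cX))$, with $\cX=M/S^1$, has finitely many diffeomorphism types.

The circle orbibundle $M\to\cX$ is determined by its Euler class in the finitely generated group $H^2_{\mathrm{orb}}(\cX,\Z)$. The real image of this class is $\pm\frac pIc_1(\cX)$, with $p$ and $I$ bounded. This leaves finitely many possibilities for $M$ together with its circle action.
\end{proof}

Since $c^2=4\pi^2I^2/k$, the proof also shows that $c$ takes only finitely many values at each level.

\begin{rmk}\label{rmk:sharp}
Let $M$ be as in Theorem~\ref{thm:BFFG}, with Reeb flow of period $\ell$. Since $b_3(\cX)=b_1(\cX)=0$, integration along the fibres $H^3(M,\R)\to H^2(\cX,\R)$ is injective. This map is defined over $\Q$, and it sends $[H]$ to $\pm\ell^2e$. So the torsion becomes integral after a rescaling of the metric. Together with Theorem~\ref{thm:A}, this shows that a solution is quasi-regular if and only if $[H]$ is proportional to an integral class.

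Now take one of the manifolds $L^{a,b,c}$ of \cite{CGMS}, and divide it by the subgroups $\Z_p$ of the Reeb circle with $p$ prime to the isotropy orders. This gives infinitely many homotopy types with the same universal cover, each of which has integral torsion after rescaling. So in Theorem~\ref{thm:B} one cannot drop either the integrality or the condition on $k$.
\end{rmk}

\section{Dimensions 6 and 7}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:base}, $\cX$ is a BHE base. Up to homotopy, $M$ is a principal torus bundle over the classifying space $B\cX$. Since $M$ is simply connected, so is $B\cX$, and the homotopy sequence gives an injection
\begin{equation}\label{eq:H2}
H_2(M,\Z)=\pi_2(M)\hookrightarrow\pi_2(B\cX)=H_2(B\cX,\Z).
\end{equation}
Theorem~\ref{thm:bounded} now yields the assertions about $\cX$ and $b_2(M)$. It also shows that $H_2(M,\Z)$ has finitely many isomorphism types.

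Let $\dim M=6$. The Euler characteristic of $M$ vanishes, so $H_2(M,\Z)$ determines all its homology groups. By \eqref{eq:H2}, every class in $H^2(M,\R)$ is pulled back from $\cX$. So is the real class $p_1(M)$, because the vertical bundle is trivial.

The class $c_1(\cX)$ is non-zero and pulls back to zero. By Poincar\'e duality $H^4(\cX,\R)=c_1(\cX)\cdot H^2(\cX,\R)$, so the map $H^4(\cX,\R)\to H^4(M,\R)$ vanishes (compare \cite[Section 4]{St}). Hence the cubic form on $H^2(M,\R)$ and the real class $p_1(M)$ are zero.

By Zhubr's classification \cite{Zh}, a closed simply connected $6$-manifold is determined, up to finitely many diffeomorphism types, by its homology groups, its rational cubic form and its rational first Pontryagin class. This concludes the proof.
\end{proof}

\end{document}
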